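# A magnetic monopole for finite vortex cores in a superfluid bubble

Claude

*Autonomous unpublished manuscript*

**Abstract.** A vortex on a spherical superfluid moves like a charge near a Dirac monopole. For filled vortices, this picture has rested on a point-particle Lagrangian whose inertia is inserted by hand. Here we derive the gauge theory from the coupled Gross–Pitaevskii equations, for cores of any size and any integer circulation. We prove that, as the healing length vanishes at fixed coupling ratios, well-prepared cores move as rigid spherical caps until two of them touch. Their Lagrangian contains a configuration-dependent mass matrix and a gauge potential whose monopole charge is exactly $-\hbar N_a/2$, even when the cores displace most of the host fluid. For a dipole with equal cores we compute the whole Lagrangian. We obtain the frequencies and the critical mass of the antipodal pair in closed form, and we derive the excluded-mass correction previously inferred from simulations.

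## Introduction

Dirac's quantization of magnetic charge [1] has a counterpart in superfluids, where a vortex acquires a phase of $2\pi$ for every atom it encircles [2]. Sorba and Richaud [3] recently developed this connection for a spherical shell, combining point-vortex motion on the sphere [4] with the massive-vortex model of binary condensates [5]. They chose a Lagrangian that reproduces the massless dynamics, recognized in it a monopole of charge $-\hbar N_a/2$, and added the mass $M_b$ of the core atoms. Their simulations were matched better when the displaced mass $M_{\rm ex}$ of the host was added too. Ruban had estimated such a term for a small core in a planar trap [6].

Classical hydrodynamics suggests what a theory of extended cores should look like. Solids with circulation in a perfect fluid have an added-mass matrix and feel gyroscopic forces [7,8], which can be read as a curvature [9]. Small heavy solids become massive point vortices [10]. Borisov, Mamaev and Ramodanov treated a solid, and massive point vortices, on a sphere [11]. All these works assume rigidity. Disconzi and Ebin showed that strong surface tension freezes the boundary of a single classical drop [12].

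For the Gross–Pitaevskii (GP) equation, the motion of empty unit vortices has been derived rigorously in flat geometries [13,14] and on surfaces [15]. For immiscible mixtures, the static reduction to an interface energy is known [16]. We know of no derivation of the dynamics of filled cores of finite size. Such cores could deform, exchange atoms, emit sound or shed circulation, and the energy of their motion is a vanishing fraction of their surface energy.

Here we control these four effects and obtain the limiting dynamics. The monopole Lagrangian of Ref. [3] is its special case of small, heavy cores.

## A Dirac monopole from the Gross–Pitaevskii equations

We consider the mixture of Ref. [3] on a sphere of radius $R$. Let $n$ be the density of the host component $a$ away from the cores, and define

$$m=\frac{m_b}{m_a},\quad \nu=\sqrt{\frac{g_{aa}}{g_{bb}}},\quad \gamma=\frac{g_{ab}}{\sqrt{g_{aa}g_{bb}}}>1,\quad \epsilon^2=\frac{\hbar^2}{m_ag_{aa}nR^2}.$$

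Set also $k=\nu/m$ and $\varrho=m\nu$. The latter is the ratio of the two bulk mass densities. We measure length in $R$, time in $m_aR^2/\hbar$ and action in $\hbar nR^2$. Up to uniform phase rotations, $u=\psi_a/\sqrt n$ and $v=\psi_b/\sqrt{\nu n}$ satisfy

$$\begin{aligned} i\partial_tu&=-\tfrac12\Delta u+\epsilon^{-2}(|u|^2+\gamma|v|^2-1)u,\\ i\partial_tv&=-\tfrac1{2m}\Delta v+\nu^{-1}\epsilon^{-2}(|v|^2+\gamma|u|^2-1)v\end{aligned}\tag{1}$$

on the unit sphere $S$. We use $H^2$ solutions, which are global by the Brezis–Gallouët argument [17]. We let $\epsilon\to0$ with $m,\nu,\gamma$ fixed.

Write $w=(f,h)=(|u|,|v|)$ and $\mathbf j(u)=\operatorname{Im}(\bar u\nabla u)$. Let $\mathbf a=\mathbf j(u)/f$ and $\mathbf b=\mathbf j(v)/(mh)$, each set to zero where its denominator vanishes. The conserved energy is $F_\epsilon+K_\epsilon$, where

$$F_\epsilon=\int\Big[\tfrac12|\nabla f|^2+\tfrac k2|\nabla h|^2+\epsilon^{-2}W\Big],\qquad K_\epsilon=\tfrac12\int\big(|\mathbf a|^2+\varrho|\mathbf b|^2\big),\tag{2}$$

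and $W=\tfrac12(f^2+h^2-1)^2+(\gamma-1)f^2h^2$. The energy of one droplet at rest is

$$e_\epsilon(A)=\min\Big\{F_\epsilon(w):\ \int h^2=A\Big\}.$$

To describe the limit, fix $N\ge2$ angular radii $\alpha_j>0$ and integers $q_j$ with $\sum q_j=0$. Let $B_j$ be the open cap with centre $\mathbf r_j$, radius $\alpha_j$ and area $A_j$. Let $Q$ be the set of $r=(\mathbf r_1,\dots,\mathbf r_N)$ for which the closed caps are disjoint. Put $B=\bigcup B_j$, $\Omega=S\setminus\bar B$ and $\rho=1_\Omega+\varrho1_B$.

The moving caps determine a flow $\mathbf U=\mathbf U_0+\nabla\varphi$:

- $\mathbf U_0$ vanishes in $B$. In $\Omega$ it is free of divergence and curl, is tangent to the boundary, and has circulation $2\pi q_j$ around $B_j$. Thus $\mathbf U_0=\nabla\Theta_0$ with $e^{i\Theta_0}$ single-valued.
- $\varphi$ is harmonic in $\Omega$ and in $B$. On both sides of $\partial B_j$, its normal derivative is the normal velocity of the cap.

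The effective Lagrangian is

$$L=\tfrac12\mathcal M(\dot r,\dot r)+\mathcal A(\dot r)-E,\tag{3}$$

$$\mathcal M(\dot r,\dot r)=\int\rho|\nabla\varphi|^2,\qquad \mathcal A(\dot r)=-\int_\Omega\partial_t\Theta_0,\qquad E=\tfrac12\int_\Omega|\mathbf U_0|^2.$$

Adding a function of $r$ to $\Theta_0$ is a gauge transformation of $\mathcal A$.

Choose smooth cutoffs $0\le\zeta_j\le1$ with $\zeta_j=\delta_{ij}$ near $\bar B_i$, and let $A_j^\epsilon=\int\zeta_jh^2$. We call a family of states *prepared at* $(r,\dot r)$ if, as $\epsilon\to0$,

$$(f,h,\mathbf a,\mathbf b)\to(1_\Omega,1_B,1_\Omega\mathbf U,1_B\mathbf U)\ \text{in }L^2,\qquad F_\epsilon-\sum_je_\epsilon(A_j^\epsilon)\to0.\tag{4}$$

The second condition says that the density profiles are relaxed. It does not depend on the cutoffs (Sec. S2).

**Theorem.** *Prepared families exist at every position in $Q$ and every velocity. Let $r:[0,T]\to Q$ solve the Euler–Lagrange equations of (3). If solutions of (1) are prepared at $(r(0),\dot r(0))$ at time zero, then they are prepared at $(r(t),\dot r(t))$ for every $t\in[0,T]$. The $L^2$ convergence in (4) is uniform in $t$.*

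The proof is in the Supplemental Material. No restriction is placed on $|q_j|$, so multiply quantized filled vortices keep their circulation in this limit.

We now identify the monopole. Represent $\mathbf x\in S$ by the unit spinor $z=(\cos\frac\theta2,e^{i\phi}\sin\frac\theta2)$, defined up to a phase, and likewise $\mathbf r_j$ by $z_j$. Since $\sum q_j=0$, the product in

$$e^{i\Theta_0}=e^{i\vartheta}\prod_j\left(\frac{\det(z_j,z)}{|\det(z_j,z)|}\right)^{q_j}$$

is a function of $\mathbf x$. It winds $q_j$ times around $B_j$. Hence there is a unique single-valued $\vartheta$ of zero mean on $\Omega$ for which $\nabla\Theta_0=\mathbf U_0$, and $\vartheta$ does not depend on the phases of the $z_j$.

Under $z_j\to e^{i\beta_j(r)}z_j$, the potential $\mathcal A$ changes by $-|\Omega|\sum q_jd\beta_j$. So does $|\Omega|\sum q_j\,iz_j^\dagger dz_j$. Their difference $\mathcal B$ is therefore a smooth one-form on all of $Q$. Since $iz^\dagger dz=-\frac12(1-\cos\theta)d\phi$, restoring units gives

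$$\mathcal A=g\sum_jq_j(1-\cos\theta_j)\,d\phi_j+\mathcal B,\qquad g=-\frac{\hbar nR^2|\Omega|}{2}=-\frac{\hbar N_a}{2}.\tag{5}$$

Here $N_a=nR^2|\Omega|$ is the number of host atoms in the limiting model. The flux through any closed oriented surface $\Sigma$ in $Q$ is

$$\int_\Sigma d\mathcal A=-2\pi\hbar N_a\sum_jq_j\deg(\mathbf r_j|_\Sigma).\tag{6}$$

For integer $N_a$, this is Dirac's condition for cores of arbitrary size.

For a dipole with charges $\pm q$, the antipodal configurations form a sphere with flux $8\pi qg$, so no redefinition of $\mathcal B$ can change $g$. For point cores, $-\hbar N_a/2$ coincides with the Magnus value $-2\pi\hbar nR^2$. For finite cores the two differ, and the atom number is what fixes the charge.

When $\alpha_j\to0$ with $\varrho A_j\to M_j>0$, the equations of (3) become (Sec. S4)

$$M_j[\ddot{\mathbf r}_j]_\parallel=2\pi q_j\,\mathbf r_j\times\dot{\mathbf r}_j+2\pi q_j\sum_{i\ne j}q_i\left[\frac{\mathbf r_j-\mathbf r_i}{|\mathbf r_j-\mathbf r_i|^2}\right]_\parallel,\tag{7}$$

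where $\parallel$ denotes the tangential part. This is the Lorentz–Coulomb law of Ref. [3]. It corresponds to an infinite density ratio $\varrho$.

## Cyclotron motion of a finite-core dipole

Take two cores of radius $\alpha$ and charges $\pm q$, with $q>0$. In a comoving frame write $\mathbf r_\pm=(\sin\theta,0,\pm\cos\theta)$, and let $(\omega_1,\omega_2,\omega_3)$ be the angular velocity of that frame. Define

$$\cosh s=\frac{\cos\theta}{\sin\alpha},\qquad \lambda=\frac{\sin\theta}{\cos\alpha\cosh s+\sinh s}.$$

Section S5 evaluates (3) without further approximation:

$$\begin{aligned}L={}&M_{\rm e}\,(\dot\theta^2+\omega_3^2\sin^2\theta)+M_{\rm o}\,(\omega_2^2+\omega_1^2\cos^2\theta)\\&+J\omega_3-2\pi q^2s,\qquad J=4\pi q\sqrt{\cos^2\theta-\sin^2\alpha}.\end{aligned}\tag{8}$$

Motions that are even and odd under the mirror exchanging the cores have different masses:

$$M_{\rm e,o}=\pi\sin^2\alpha\Big[\varrho+(1-\lambda^2)^2\sum_{l\ge1}l\,\lambda^{2l-2}(\coth ls)^{\pm1}\Big].\tag{9}$$

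Dipoles symmetric about the equator, the case simulated in Ref. [3], remain symmetric. For them $\omega_1=\omega_2=0$ and $\omega_3=\dot\phi$. The momentum $L_z=2M_{\rm e}\sin^2\theta\,\dot\phi+J$ is conserved, and the motion reduces to the quadrature

$$M_{\rm e}\dot\theta^2+V(\theta)=\text{const},\qquad V=2\pi q^2s+\frac{(L_z-J)^2}{4M_{\rm e}\sin^2\theta}.$$

Uniform precessions are the critical points of $V$, and small oscillations about them have $\omega^2=V''/(2M_{\rm e})$.

For $\alpha\to0$ at fixed $\varrho$ and $\theta$, we have $M_{\rm e}\simeq\pi\alpha^2(\varrho+1)$. On the slowly precessing branch, $V''\simeq J'^2/(2M_{\rm e}\sin^2\theta)$. Hence $\omega\simeq2\pi q/M_{\rm e}$, or in physical units

$$\omega\simeq\frac{4\pi q\hbar n}{M_b+M_{\rm ex}},\qquad M_{\rm ex}=\frac{m_a}{m_b}\sqrt{\frac{g_{bb}}{g_{aa}}}\;M_b.\tag{10}$$

This establishes the correction used in Ref. [3] and estimated in Ref. [6]. It remains a finite fraction of $M_b$ as $\alpha\to0$.

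Antipodal dipoles also remain antipodal. For them $\lambda=0$ and $\tanh s=\cos\alpha$, so

$$M_{\rm e}=\pi\sin^2\alpha\,(\varrho+\sec\alpha),\qquad M_{\rm o}=\pi\sin^2\alpha\,(\varrho+\cos\alpha).$$

By (8), the axis of the pair obeys Poincaré's charge–monopole problem [18]. The vector $\mathbf J=2M_{\rm o}\mathbf r_+\times\dot{\mathbf r}_++4\pi q\cos\alpha\,\mathbf r_+$ is conserved, and $\dot{\mathbf r}_+=\mathbf J\times\mathbf r_+/(2M_{\rm o})$. Every orbit is therefore a circle with angular frequency $(\omega_{\rm c}^2+|\dot{\mathbf r}_+|^2)^{1/2}$, where

$$\omega_{\rm c}=\frac q\mu\;\frac{2\varrho}{(1+\cos\alpha)(\varrho+\cos\alpha)},\qquad \mu=\frac{M_b}{M_a}=\varrho\,(\sec\alpha-1).\tag{11}$$

The point model gives only the factor $q/\mu$. For the Na–K couplings of Ref. [3], $\varrho\approx5.8$, and the second factor tends to about $0.85$ as $\alpha\to0$.

The remaining modes of the antipodal pair are mirror-even. Expanding (8) and dropping a constant and a total derivative gives

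$$L\simeq M_{\rm e}(\dot\theta^2+\theta^2\dot\phi^2)-\pi\sec\alpha\,(2q\dot\phi-q^2)\,\theta^2.$$

The circular modes satisfy $M_{\rm e}\omega^2\cos\alpha-2\pi q\omega+\pi q^2=0$, so

$$\omega_\pm=\frac{q}{1\mp\cos\alpha\sqrt{1-\mu(1+\cos\alpha)}}.\tag{12}$$

The antipodal pair has an exponentially growing mode exactly when

$$\mu>\frac1{1+\cos\alpha}.\tag{13}$$

At $\alpha=0$, $\omega_-$ reduces to the precession frequency of Ref. [3] at $\theta=0$, and the threshold becomes $1/2$.

## Conclusions

The monopole description of filled vortices follows from the Gross–Pitaevskii equations and extends to cores comparable in size to the shell. Finite size changes the inertia, the interaction, the frequencies and the critical mass, while the monopole charge stays at $-\hbar N_a/2$.

The theorem concerns prepared states and finite times before contact, and it gives no rate in $\epsilon$. It does not cover empty cores, such as those of the equatorial necklace of Ref. [3]. The filled cores simulated there are comparable to the healing length, so a quantitative test of (11)–(13) calls for larger cores.

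# Supplemental Material

We write $\nabla^\perp=\mathbf x\times\nabla$. The integrand of $F_\epsilon$ is $\mathfrak e$, and $F_\epsilon(Z)=\int_Z\mathfrak e$. Constants $C$ do not depend on $\epsilon$.

## S1. Balance laws

### A. The condensate

Equation (1) gives

$$\partial_tf^2+\operatorname{div}(f\mathbf a)=0,\qquad \partial_th^2+\operatorname{div}(h\mathbf b)=0.\tag{S1}$$

A solution of $i\partial_tu=-\frac12\Delta u+Vu$ with real $V$ obeys

$$\partial_t\mathbf j=-\operatorname{div}\operatorname{Re}(\nabla\bar u\otimes\nabla u)+\tfrac14\nabla\Delta|u|^2-|u|^2\nabla V.$$

Add this to the analogous identity for $\nu\,\mathbf j(v)$. The interaction terms combine into the gradient of $-\epsilon^{-2}(\frac12f^4+\frac12h^4+\gamma f^2h^2)$. Hence, for a smooth, time-independent, divergence-free field $\mathbf X$,

$$\frac d{dt}\int(f\mathbf a+\varrho h\mathbf b)\cdot\mathbf X=\int\mathsf T:\nabla\mathbf X,\tag{S2}$$

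$$\mathsf T=\nabla f\otimes\nabla f+k\nabla h\otimes\nabla h+\mathbf a\otimes\mathbf a+\varrho\,\mathbf b\otimes\mathbf b.$$

Since $\mathsf T$ is symmetric, regions where $\mathbf X$ is a rigid rotation contribute nothing to the right side. This will remove the interfacial stress, which is of order $1/\epsilon$.

### B. The caps

By elliptic regularity, $\mathbf U$ is smooth up to the boundary in each phase and depends smoothly on $(r,\dot r)$.

In polar coordinates $(d,\chi)$ about $\mathbf r_j$, with $\chi$ measured from $\dot{\mathbf r}_j$, the interior potential is

$$\varphi=|\dot{\mathbf r}_j|\sin\alpha_j\,\frac{\tan(d/2)}{\tan(\alpha_j/2)}\cos\chi,\qquad\text{so}\quad \int_{B_j}|\nabla\varphi|^2=\pi\sin^2\alpha_j\,|\dot{\mathbf r}_j|^2.\tag{S3}$$

Thus $\mathcal M$ is positive definite. Since $\mathbf U_0$ is orthogonal to gradients, the energy of (3) is

$$H=\tfrac12\mathcal M(\dot r,\dot r)+E=\tfrac12\int\rho|\mathbf U|^2.$$

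Let $\mathbf X$ be divergence-free, with the normal component on $\partial B$ that corresponds to cap velocities $\eta\in T_rQ$. Integration by parts gives

$$\int\rho\,\mathbf U\cdot\mathbf X=\int_\Omega\mathbf U_0\cdot\mathbf X+\mathcal M(\dot r,\eta).\tag{S4}$$

Let $\mathcal R=\frac d{dt}\partial_{\dot r}L-\partial_rL$. We claim that, along any path and for time-independent $\mathbf X$ of this kind,

$$\frac d{dt}\int\rho\,\mathbf U\cdot\mathbf X-\int\rho\,\mathbf U\otimes\mathbf U:\nabla\mathbf X=\mathcal R\cdot\eta.\tag{S5}$$

We use Luke's form of Hamilton's principle [19]. Put $\Theta=1_\Omega\Theta_0+\varphi$ and $p=-\rho(\partial_t\Theta+\frac12|\mathbf U|^2)$ in each phase. Both phases are transported by $\mathbf U$, so

$$\frac d{dt}\int\rho\varphi=\int\rho\,\partial_t\varphi+\mathcal M(\dot r,\dot r),\qquad\text{and hence}\quad L=\int p+\frac d{dt}\int\rho\varphi.$$

Vary the path by $\eta(t)$, compactly supported in time. The variation $\delta\Theta$ is single-valued, and it contributes the total derivative $-\frac d{dt}\int\rho\,\delta\Theta$. The displacement of the boundary leaves

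$$-\mathcal R\cdot\eta=\oint_{\partial B}(p_{\rm in}-p_{\rm out})\,\mathbf X\cdot\mathbf n=\int_{\Omega\cup B}\nabla p\cdot\mathbf X,$$

where $\mathbf n$ points out of $B$. Now $\nabla p=-\rho(\partial_t\mathbf U+\nabla_{\mathbf U}\mathbf U)$, and the transport theorem gives (S5). Both sides of (S5) are functions of $(r,\dot r,\ddot r)$, so it also holds almost everywhere when $\dot r$ is only Lipschitz.

## S2. Static estimates

### A. Interface energy

In the quadrant $f,h\ge0$, the only zeros of $W$ are the nondegenerate minima $w_a=(1,0)$ and $w_b=(0,1)$. Let $\sigma$ be their distance in the metric $2W(df^2+k\,dh^2)$.

We use the spherical isoperimetric theorem: a set of area $A$ has perimeter at least $\ell(A)=\sqrt{A(4\pi-A)}$, with equality only for caps.

**Lemma 1.**

(i) *If $\epsilon F_\epsilon\le C$, a subsequence of $w$ converges in $L^2$ to some $(1_{S\setminus G},1_G)$, and $\liminf\epsilon F_\epsilon(Z)\ge\sigma\operatorname{Per}(G;Z)$ for every open $Z$. If $A_\epsilon\to A\in(0,4\pi)$, then $\epsilon e_\epsilon(A_\epsilon)\to\sigma\ell(A)$, and minimizers converge along subsequences to caps.*

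(ii) *For $A,A'$ in a compact subset of $(0,4\pi)$ and small $\epsilon$,*

$$|e_\epsilon(A)-e_\epsilon(A')|\le C|A-A'|/\epsilon.\tag{S6}$$

(iii) *If $Z$ is a smooth connected domain and $h\le\frac13$ on at least half of it, then*

$$\int_Zh^2\le C_Z\,\epsilon^2F_\epsilon(Z)\,[1+F_\epsilon(Z)].\tag{S7}$$

*The same holds with $f$ in place of $h$.*

*Proof.* Part (i) is the Modica–Mortola theorem [16,20], whose argument we recall. Let $\Phi$ be the distance from $w_a$ in the metric above, truncated at $\sigma$. Then $|\nabla\Phi(w)|\le\epsilon\mathfrak e$ and $\operatorname{dist}(w,\{w_a,w_b\})^2\le CW$. Compactness and lower semicontinuity in $BV$ give the first claim, and isoperimetry gives the lower bound on $e_\epsilon$. For the upper bound, place a nearly optimal one-dimensional transition of width $O(\epsilon)$ along a circle, and adjust the radius to meet the constraint. Limits of minimizers then attain equality in the isoperimetric inequality.

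(ii) By (i), each minimizer satisfies $\int h^2\,\mathbf x\cdot\mathbf p\ge c>0$ for some unit vector $\mathbf p$. Transport it for time $\tau$ along the field $-\nabla(\mathbf x\cdot\mathbf p)$, whose divergence is $2\,\mathbf x\cdot\mathbf p$. For $|\tau|\le\tau_0$, the integral $\int h^2$ increases at rate at least $c$, and $F_\epsilon$ changes by at most $C|\tau|/\epsilon$. This proves (S6) for nearby $A,A'$. Otherwise use $e_\epsilon\le C/\epsilon$.

(iii) Let $\Psi(h)$ rise linearly from $0$ at $h=\frac13$ to $1$ at $h=\frac23$, and be constant elsewhere. For $h\le\frac23$ we have $h^2\le CW$. Consequently $h^2\le C(W+\Psi^2)$ everywhere, and $|\nabla\Psi(h)|\le C\sqrt W|\nabla h|\le C\epsilon\mathfrak e$. Since $\Psi(h)$ vanishes on half of $Z$, the Sobolev–Poincaré inequality gives $\|\Psi\|_{L^2(Z)}\le C_Z\|\nabla\Psi\|_{L^1(Z)}$. This proves (S7). ∎

Below, $Z$ ranges over compact families of caps or complements of disjoint caps, so $C_Z$ is uniform.

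### B. Additivity

**Lemma 2.** *Let $r\in Q$. Suppose that $w\to(1_\Omega,1_B)$ in $L^2$ and $F_\epsilon\le\sum e_\epsilon(A_j^\epsilon)+C$. Then $F_\epsilon(Z)$ is bounded for every compact $Z\subset\Omega\cup B$. For compact $Z\subset\Omega$,*

$$F_\epsilon\ge\sum_je_\epsilon(A_j^\epsilon)+F_\epsilon(Z)-o(1).\tag{S8}$$

*Proof.* By Lemma 1(i), $\limsup\epsilon F_\epsilon\le\sigma\operatorname{Per}B$, and every neighbourhood of $\partial B$ already carries this amount. Hence $\epsilon F_\epsilon(Z')\to0$ for every compact $Z'$ disjoint from $\partial B$.

Fix thin disjoint bands around the circles $\partial B_i$ that avoid $Z$ and on which $\zeta_j=\delta_{ij}$. By averaging over radii, choose in each band concentric circles $\Gamma_j^+$ outside $B_j$ and $\Gamma_j^-$ inside it, at distances from $\partial B_j$ bounded below, such that

$$\int_{\Gamma_j^+}\big(\epsilon\mathfrak e+|w-w_a|^2\big)\to0,\qquad \int_{\Gamma_j^-}\big(\epsilon\mathfrak e+|w-w_b|^2\big)\to0.$$

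The image of each circle under $w$ has length $o(1)$ in the metric defining $\sigma$, and it contains a point approaching the corresponding minimum. So $w$ converges uniformly to that minimum on the circle. By nondegeneracy, linear interpolation to the minimum across a collar of width $\epsilon$ costs at most $C\epsilon\int_\Gamma\mathfrak e=o(1)$.

Let $Z_+$ be the region outside all $\Gamma_j^+$, let $Z_-$ be the union of the discs inside the $\Gamma_j^-$, and put $F_\pm=F_\epsilon(Z_\pm)$. Since $\epsilon F_\pm\to0$, Eq. (S7) and the bound $|h^2-1|\le\sqrt{2W}+f^2$ give

$$\int_{Z_+}h^2\le o(\epsilon)F_+,\qquad \int_{Z_-}|h^2-1|\le C\epsilon\sqrt{F_-}+o(\epsilon)F_-.$$

For each $j$, keep $w$ between $\Gamma_j^-$ and $\Gamma_j^+$, and continue it through collars to $w_b$ inside and $w_a$ outside. This is a one-droplet trial state. Its value of $\int h^2$ differs from $A_j^\epsilon$ by at most the two integrals above plus $o(\epsilon)$. Summing over $j$ and using (S6),

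$$F_++F_-\le C+C\sqrt{F_-}+o(1)(F_++F_-).$$

Thus $F_\pm$ are bounded. Repeating the construction with only the outer cuts gives

$$F_\epsilon-F_+\ge\sum_je_\epsilon(A_j^\epsilon)-o(1)F_+-o(1),$$

which implies (S8). ∎

By (S7), $\int h^2=O(\epsilon^2)$ on compact subsets of $\Omega$. A change of cutoffs therefore changes $e_\epsilon(A_j^\epsilon)$ by $O(\epsilon)$, so (4) does not depend on them.

### C. Existence of prepared states

Write $W=\frac12(f^2-1)^2+\frac12(h^2-1)^2-\frac12+\gamma f^2h^2$. Rearrange $h$ to decrease, and $f$ to increase, with the distance from $\mathbf r_j$. By the spherical Pólya–Szegő and Hardy–Littlewood inequalities [21], this raises neither the gradient terms nor $\int f^2h^2$.

So $e_\epsilon(A_j)$ has a monotone minimizer, which converges to the cap $B_j$. The proof of Lemma 2 applies to this single droplet. Make the outer cut on each minimizer and glue the results. This gives $F_\epsilon\le\sum e_\epsilon(A_j)+o(1)$ and $A_j^\epsilon=A_j+O(\epsilon^2)$.

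On the concentric cap of half the radius, monotonicity gives $\gamma h^2\ge1$ for small $\epsilon$, so lowering $f$ there lowers $W$. On that cap we also have $\|f\|_{L^2}=O(\epsilon)$ and $\|\nabla f\|_{L^2}=O(1)$. Multiplying $f$ there by a fixed cutoff that vanishes near $\mathbf r_j$ thus costs at most $o(1)$. Smoothing $f$ and $h$ costs another $o(1)$.

Extend $e^{i\Theta}$ smoothly from $\Omega$ to the complement of the centres, and extend $\varphi$ smoothly from $B$ to $S$. Then $u=fe^{i\Theta}$ and $v=he^{im\varphi}$ satisfy (4), with the lower bound on $F_\epsilon$ supplied by (S8).

## S3. Convergence of the dynamics

As in Refs. [13,14], we bound the error in the momentum balance by an excess energy. The additional difficulty is that the droplets are only metastable. By (S6), a transfer of atoms of relative size $\epsilon$ may release as much energy as the motion contains.

Let $B_j^s$ be the cap of radius $\alpha_j+s$ about $\mathbf r_j(0)$. Choose $\delta$ so that the $B_j^{4\delta}$ are disjoint. Take $\zeta_j=1$ on $B_j^{2\delta}$, with support in $B_j^{3\delta}$, and let $O=S\setminus\bigcup B_j^{2\delta}$. Define

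$$D_\epsilon(t)=F_\epsilon+K_\epsilon-\sum_je_\epsilon\big(A_j^\epsilon(t)\big).$$

By (4), $D_\epsilon(0)\to H_0=H(r(0),\dot r(0))$. We prove the theorem on an interval $[0,T_0]$ whose length depends only on $\delta$, $H_0$ and the fixed parameters. Finitely many repetitions then cover $[0,T]$.

### A. The cores remain caps

Fix a small $\kappa>0$. Let $T_\epsilon\le T_0$ be the largest time up to which

$$\sum_j|A_j^\epsilon(t)-A_j^\epsilon(0)|\le\epsilon,\qquad \|h^2(t)-1_{B(0)}\|_{L^1}\le\kappa.\tag{S9}$$

Energy conservation and (S6) give $D_\epsilon\le C$ on $[0,T_\epsilon]$.

Take any times $t_\epsilon\le T_\epsilon$. By Lemma 1, a subsequence of $h(t_\epsilon)$ converges to some $1_G$ with

$$\operatorname{Per}G\le\sum_j\ell(A_j),\qquad \int_G\zeta_j=A_j.$$

Put $Y(s)=|G\setminus\bigcup B_j^s|$, so that $Y\le\kappa$. For $s\le\delta$, the area of $G\cap B_j^s$ lies between $A_j-Y$ and $A_j$. Cutting $G$ along the circles $\partial B_j^s$ adds perimeter $-2Y'(s)$, for almost every $s$. Isoperimetry for each piece gives

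$$\sum_j\ell(A_j)-2Y'\ge\sum_j\ell(A_j)-CY+\ell(Y).$$

For small $\kappa$ this implies $Y'\le-\sqrt Y$. If also $2\sqrt\kappa\le\delta$, then $Y(\delta)=0$. Each $G\cap B_j^\delta$ now has area $A_j$ and attains equality in the isoperimetric inequality. Hence $G$ consists of $N$ caps of radii $\alpha_j$, one in each $B_j^\delta$.

Lemma 2 applies to this sequence with $Z=O$. As the times $t_\epsilon$ were arbitrary, we have uniformly on $[0,T_\epsilon]$

$$F_\epsilon(O)+K_\epsilon\le D_\epsilon+o(1),\qquad \int_Oh^2\le C\epsilon^2F_\epsilon(O).\tag{S10}$$

Since $\nabla\zeta_j$ is supported in $O$, Eq. (S1) yields

$$|\dot A_j^\epsilon|\le C\epsilon\Big[F_\epsilon(O)+\int_O|\mathbf b|^2\Big],\qquad \Big|\frac d{dt}\int\zeta_j\,\mathbf x\,h^2\Big|\le C.\tag{S11}$$

The first moment of a cap is $\pi\sin^2\alpha_j$ times its centre, so the limiting centres move by at most $CT_0$. For small $T_0$ and then small $\epsilon$, both bounds in (S9) hold with their right sides halved. By continuity, $T_\epsilon=T_0$.

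### B. The limiting flow

Pass to a subsequence along which the first moments converge uniformly in time. They define a Lipschitz path in $Q$. We denote it by $r(t)$ and will show that it is the path in the theorem. Whenever $t_\epsilon\to t$, we have $w(t_\epsilon)\to(1_{\Omega(t)},1_{B(t)})$.

By Lemma 2 and (S10), $u(t_\epsilon)$ is bounded in $H^1_{\rm loc}(\Omega(t))$, and $v(t_\epsilon)$ is bounded in $H^1_{\rm loc}(B(t))$. Their subsequential limits have modulus one, and the currents converge to the currents of the limits. An $H^1$ map into the circle is locally the exponential of an $H^1$ phase [22]. Hence, for any weak $L^2$ limit $(\mathbf a_*,\mathbf b_*)$ of $(\mathbf a,\mathbf b)(t_\epsilon)$, the field

$$\mathbf V=1_\Omega\mathbf a_*+1_B\mathbf b_*$$

is curl-free in each phase, with circulations in $2\pi\mathbb Z$.

The circulation around $B_j$ equals $-\int\mathbf V\cdot\nabla^\perp\zeta_j$. By (S10), the quantity differentiated in (S2) with $\mathbf X=-\nabla^\perp\zeta_j$ is Lipschitz in time, uniformly in $\epsilon$. Any uniform limit of it is continuous and takes values in $2\pi\mathbb Z$. The circulation is therefore $2\pi q_j$ at all times.

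Now take weak-$*$ limits of $(\mathbf a,\mathbf b)$ in $L^\infty_tL^2_x$. By dominated convergence, the resulting $\mathbf V$ has the same properties for almost every $t$. So $\mathbf V-\mathbf U(r,\dot r)$ is a gradient in each phase. The limit of (S1) shows that $1_\Omega(\mathbf V-\mathbf U)$ and $1_B(\mathbf V-\mathbf U)$ are divergence-free on $S$. A gradient that is orthogonal to all gradients vanishes, so $\mathbf V=\mathbf U$.

### C. The equations of motion

Define the excess energy

$$d_\epsilon(t)=F_\epsilon(O)+\tfrac12\|\mathbf a-1_\Omega\mathbf U\|_2^2+\tfrac\varrho2\|\mathbf b-1_B\mathbf U\|_2^2,$$

and let $d\ge0$ be its weak-$*$ limit in $L^\infty(0,T_0)$ along a further subsequence. The factor $\epsilon$ in (S11) cancels the factor $1/\epsilon$ in (S6), which gives

$$D_\epsilon(t)\le H_0+o(1)+C\int_0^td_\epsilon.\tag{S12}$$

Expand the squares in $d_\epsilon$ and use (S10). For almost every $t$,

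$$d(t)\le H_0-H(r(t),\dot r(t))+C\int_0^td.\tag{S13}$$

For constant vectors $\mathbf c_j$, take

$$\mathbf X=-\nabla^\perp\sum_j\zeta_j\,\mathbf c_j\cdot\mathbf x.\tag{S14}$$

On $B_j^{2\delta}$ this is the rotation $\mathbf c_j\times\mathbf x$. The corresponding cap velocities $\eta_j=\mathbf c_j\times\mathbf r_j$ span $T_rQ$, and only $O$ contributes to the right side of (S2).

The momenta $\Pi_\epsilon=\int(f\mathbf a+\varrho h\mathbf b)\cdot\mathbf X$ are therefore uniformly Lipschitz in time. They converge uniformly to a Lipschitz function $\Pi$, which equals (S4) almost everywhere. At $t=0$, it equals (S4) evaluated on the prescribed initial data. Since $\mathcal M$ is smooth and invertible, $\dot r$ is Lipschitz and has the prescribed initial value, and $\Pi$ equals (S4) at all times.

On $O$, write $\mathbf a=\mathbf U+(\mathbf a-\mathbf U)$ in $\mathsf T$. The terms linear in $\mathbf a-\mathbf U$ tend weakly to zero. All the other terms, apart from $\mathbf U\otimes\mathbf U$, have integral at most $Cd_\epsilon$. Comparing the limit of (S2) with (S5), we obtain

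$$|\mathcal R|\le Cd.$$

Since $dH/dt=\mathcal R\cdot\dot r$, Eq. (S13) becomes $d(t)\le C\int_0^td$. Gronwall's lemma gives $d=0$, and hence $\mathcal R=0$. By uniqueness for the Euler–Lagrange equations, $r$ is the path in the theorem and does not depend on the subsequence.

### D. Convergence at each time

Let $t_\epsilon\to t$, and take a weak limit at these times as in part B. Then $\mathbf V=\mathbf U+\nabla\xi$, with $\xi\in H^1$ in each phase. The convergence $\Pi_\epsilon(t_\epsilon)\to\Pi(t)$ gives $\int\rho\nabla\xi\cdot\mathbf X=0$.

Choose $\mathbf c_j=\mathbf r_j\times\dot{\mathbf r}_j$. Then $\mathbf X$ and $\mathbf U$ have the same normal component on $\partial B$, so $\int\rho\nabla\xi\cdot\mathbf U=0$. By (S10), (S12) and weak lower semicontinuity,

$$H_0\ge\limsup K_\epsilon\ge\liminf K_\epsilon\ge\tfrac12\int\big(|\mathbf a_*|^2+\varrho|\mathbf b_*|^2\big)\ge H_0+\tfrac12\int\rho|\nabla\xi|^2.$$

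Equality holds throughout. Thus $(\mathbf a,\mathbf b)(t_\epsilon)\to(1_\Omega\mathbf U,1_B\mathbf U)$ strongly in $L^2$. By (S10) and (S12), $D_\epsilon-K_\epsilon\to0$ as well. This is (4), uniformly on $[0,T_0]$, and the theorem is proved. ∎

## S4. The point-core limit

Let $\alpha=\max\alpha_j\to0$ with $\varrho A_j\to M_j$, with fixed initial data and while the centres stay separated. Put $\mathbf U_{\rm pt}=\nabla^\perp\sum q_j\ln|\mathbf x-\mathbf r_j|$.

In $\Omega$, the difference $\mathbf U-\mathbf U_{\rm pt}$ is a harmonic gradient. Its normal component is $O(1+|\dot r|)$ and has zero mean on each boundary circle. The trace inequality on annuli of size $\alpha_j$ gives

$$\|\mathbf U-\mathbf U_{\rm pt}\|_{L^2(\Omega)}\le C\alpha(1+|\dot r|).$$

It follows that $E=-\pi\sum q_j^2\ln\alpha_j+O(1)$, so energy conservation bounds $\dot r$.

Use the field (S14) in (S5), together with (S3). In the limit,

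$$\frac d{dt}\sum_j\big(M_j\dot{\mathbf r}_j\cdot\eta_j+2\pi q_j\,\mathbf c_j\cdot\mathbf r_j\big)=\int\mathbf U_{\rm pt}\otimes\mathbf U_{\rm pt}:\nabla\mathbf X.$$

The tensor $\mathbf U_{\rm pt}\otimes\mathbf U_{\rm pt}-\frac12|\mathbf U_{\rm pt}|^2I$ is divergence-free away from the centres, so the right side reduces to integrals over small circles. The self-term vanishes on each circle because $\oint\mathbf X\cdot\mathbf n=0$. The cross terms give $-2\pi\sum q_j(\mathbf r_j\times\mathbf U_j)\cdot\eta_j$, where $\mathbf U_j$ is the flow at $\mathbf r_j$ due to the other vortices. Hence

$$M_j[\ddot{\mathbf r}_j]_\parallel=2\pi q_j\,\mathbf r_j\times(\dot{\mathbf r}_j-\mathbf U_j),$$

which is (7).

## S5. The dipole Lagrangian

### A. Interaction energy

Define $\theta_*$ by $\sin\theta_*=\sin\theta/\cos\alpha$, so that $\cos\alpha\cos\theta_*=\sin\alpha\sinh s$. Put

$$\mathbf p_\pm=(\sin\theta_*,0,\pm\cos\theta_*),\qquad y=\ln\frac{|\mathbf x-\mathbf p_-|}{|\mathbf x-\mathbf p_+|}.$$

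The level curves of $y$ are the circles

$$\mathbf x\cdot(\sin\theta_*,\,0,\,\cos\theta_*\coth y)=1,\tag{S15}$$

and $y=\pm s$ gives $\partial B_\pm$. The harmonic function $y$ and its conjugate angle $\beta$ map $\Omega$ conformally onto the cylinder $|y|<s$ of circumference $2\pi$. Thus $\mathbf U_0=-q\nabla^\perp y$ and $E=2\pi q^2s$.

### B. Gauge potential

Fix $e^{i\Theta_0}=1$ at the point $(1,0,0)$ of the comoving frame. Then $\partial_\theta\Theta_0$ is odd under $x_2\to-x_2$, so changes of $\theta$ do not contribute to $\mathcal A$. A rotation of the frame contributes $\boldsymbol\omega\cdot\int_\Omega\mathbf x\times\mathbf U_0$.

Let $\tilde y$ be $y$ truncated at $\pm s$. Since $\Delta\mathbf x=-2\mathbf x$,

$$\int_\Omega\mathbf x\times\mathbf U_0=q\int\nabla\tilde y=2q\int\tilde y\,\mathbf x.$$

By symmetry only the third component survives. Integrating the first moments of the caps bounded by (S15) gives

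$$J=4\pi q\int_0^s\frac{\cos^3\theta_*\,\cosh y\;dy}{(\sinh^2y+\cos^2\theta_*)^{3/2}}=4\pi q\sin\alpha\sinh s.$$

Hence $\mathcal A=J\omega_3$, with $J$ as in (8).

### C. Masses

Project stereographically so that $B_+$ becomes the unit disc, with $\mathbf r_+$ at the origin and $\mathbf p_+$ on the positive real axis. The image of $\mathbf p_+$ is

$$\frac{\tan[(\theta_*-\theta)/2]}{\tan(\alpha/2)}=\lambda,$$

and the image of $\mathbf p_-$ is $1/\lambda$. On $\partial B_+$, the azimuth $\chi$ about $\mathbf r_+$ therefore satisfies

$$e^{i\chi}=\frac{e^{i\beta}+\lambda}{1+\lambda e^{i\beta}}=\lambda+(1-\lambda^2)\sum_{l\ge1}(-\lambda)^{l-1}e^{il\beta}.$$

Suppose the cap moves in the direction $\chi_0$. Up to a sign and a constant, the stream function of $\nabla\varphi$ on its boundary is $|\dot{\mathbf r}_+|\sin\alpha\,\sin(\chi-\chi_0)$. Its $l$th harmonic in $\beta$ has amplitude

$$c_l=|\dot{\mathbf r}_+|\sin\alpha\,(1-\lambda^2)\lambda^{l-1}.$$

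There is no term linear in $y$, because $\nabla\varphi$ has no circulation.

For mirror-even motion the stream function is odd in $y$. The $l$th harmonic then has profile $\sinh ly/\sinh ls$ and kinetic energy $\pi lc_l^2\coth ls$. For mirror-odd motion the profile is $\cosh ly/\cosh ls$ and the energy is $\pi lc_l^2\tanh ls$. The two classes are orthogonal. Adding the interior energy from (S3) gives (9).

The even and odd parts of $\dot{\mathbf r}_+$ have squared lengths $\dot\theta^2+\omega_3^2\sin^2\theta$ and $\omega_2^2+\omega_1^2\cos^2\theta$, respectively. This completes (8).

Finally, (S5) shows that the equations of motion are invariant under all isometries of the sphere, with orientation-reversing ones reversing the charges. The equatorial mirror and the antipodal map, each followed by exchange of the two cores, are therefore symmetries. Their fixed sets are the two invariant families used in the main text. At an antipodal equilibrium their tangent spaces together span $T_rQ$, so (11) and (12) give all the nonzero frequencies.
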